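\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\prok}{d_{\mathrm{P}}}
\newcommand{\haus}{d_{\mathrm{H}}}
\newcommand{\sk}{\boldsymbol{s}_\kappa}
\newcommand{\ck}{\boldsymbol{c}_\kappa}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prob}{Prob}

\title[Lipschitz maps on cones]{Factorization of Lipschitz maps on cones \\ and its application to convergence of pyramids}
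\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Esaki, Kazukawa, and Mitsuishi that the $\kappa$-cone of a pyramid depends continuously on the pyramid and on the radial measure.
We show that, up to a small error at bounded radii, a bounded $1$-Lipschitz function on any cone is the pull-back of one of finitely many explicit functions on the cone of a fixed cube.
The theorem then reduces to the weak continuity of product measures.
\end{abstract}

\maketitle

\section{Introduction}

On a high-dimensional unit sphere, every $1$-Lipschitz function is close to a constant outside a set of small measure.
This is the basic instance of the concentration of measure phenomenon of L\'evy and Milman (see \cite{Led}).
Gromov \cite[Chapter $3\frac12_+$]{Grmv} turned it into a notion of convergence of metric measure spaces, the {\it concentration topology}.
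He also compactified this topology by means of {\it pyramids}, with their {\it weak topology}.
The theory is developed in detail in Shioya's book \cite{MMG}.

One way to obtain new convergent sequences is to apply a geometric construction to known ones.
Kazukawa studied products \cite{prod} and metric transforms \cite{comts} from this point of view.
Esaki, Kazukawa, and Mitsuishi \cite{EKM} treated cones, and deduced that suitably scaled Cauchy distributions concentrate to a half line.
The purpose of this paper is to give a simpler proof of their main theorem.
Let us recall its setting.

\begin{dfn}[$\kappa$-Cone]
Let $\kappa\in\R$.
Put $I_\kappa:=[0,\pi/\sqrt{\kappa}]$ if $\kappa>0$ and $I_\kappa:=[0,\infty)$ otherwise.
Let $\sk$ solve $\sk''+\kappa\sk=0$ with $\sk(0)=0$ and $\sk'(0)=1$, and put $\ck:=\sk'$.
For $r,s\in I_\kappa$ and $\theta\ge0$, define $D=D(r,s,\theta)\in I_\kappa$ by the law of cosines
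\begin{equation}\label{eq:cos}
\begin{aligned}
\ck(D)&=\ck(r)\ck(s)+\kappa\sk(r)\sk(s)\cos(\min\{\theta,\pi\}) &&\text{if }\kappa\ne0,\\
D^2&=r^2+s^2-2rs\cos(\min\{\theta,\pi\}) &&\text{if }\kappa=0.
\end{aligned}
\end{equation}
The {\it $\kappa$-cone} $K_\kappa(X)$ of a metric space $X$ is the metric quotient of $I_\kappa\times X$ with the pseudometric
\[
((r,x),(s,y))\longmapsto D(r,s,d_X(x,y)).
\]
We write $q(r,x)=[r,x]$ for the class of $(r,x)$.
If $(X,d_X,m_X)$ is a metric measure space and $\mu$ is a Borel probability measure on $I_\kappa$, then $K_{\kappa,\mu}(X)$ denotes $K_\kappa(X)$ with the measure $q_\#(\mu\otimes m_X)$.
For a pyramid $\cP$, the cone $K_{\kappa,\mu}(\cP)$ is the pyramid generated by the spaces $K_{\kappa,\mu}(X)$, $X\in\cP$ (see Section \ref{sec:prelim}).
\end{dfn}

\begin{thm}[{\cite[Theorem 1.2]{EKM}}]\label{thm:main}
Let $\kappa\in\R$.
If pyramids $\cP_n$ converge weakly to a pyramid $\cP$, and Borel probability measures $\mu_n$ on $I_\kappa$ converge weakly to a Borel probability measure $\mu$, then $K_{\kappa,\mu_n}(\cP_n)$ converges weakly to $K_{\kappa,\mu}(\cP)$.
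\end{thm}

We derive it from the following statement, in which no measure appears.
Here $B^N_R$ is the cube $[-R,R]^N$ with the metric of the maximum norm $\|\cdot\|_\infty$.

\begin{thm}\label{thm:factor}
Let $\kappa\in\R$, $N\in\N$, $R\ge0$, $\ep>0$, and let $J\subset I_\kappa$ be a compact interval.
There exist $M\in\N$ and a finite set $\cG$ of $1$-Lipschitz maps $K_\kappa(B^M_\pi)\to B^N_R$ with the following property.
For every metric space $X$ and every $1$-Lipschitz map $F\colon K_\kappa(X)\to B^N_R$, there exist $G\in\cG$ and a $1$-Lipschitz map $\Phi\colon X\to B^M_\pi$ such that
\begin{equation}\label{eq:factor}
\|F([r,x])-G([r,\Phi(x)])\|_\infty\le\ep\qquad\text{for all }r\in J,\ x\in X.
\end{equation}
\end{thm}

The point is that $M$ and $\cG$ depend on neither $X$ nor $F$.
Weak convergence of pyramids is tested by {\it measurements}, the sets of distributions of $1$-Lipschitz maps into cubes.
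By Theorem \ref{thm:factor}, a measurement of the cone is approximately the image of a measurement of the base under finitely many fixed continuous maps.
Theorem \ref{thm:main} follows from this.

We now compare the argument with earlier work.
The proof in \cite[Section 3]{EKM}, modeled on \cite{prod,comts}, checks the two conditions for weak convergence separately.
The first is deduced from a convergence theorem for cones in the box topology.
For the second, a limit space is discretized, an auxiliary base is obtained along a subsequence, and a map is built on its cone which is $1$-Lipschitz up to an additive error outside an exceptional set.
Then \cite[Corollary 4.7]{comts} is applied.
An atom at a vertex needs special care, and the argument is given for $\kappa=0$ and then adapted to the other signs.

The present proof obtains both conditions from one estimate.
It needs no convergence theorem in the box topology, no subsequence, and no approximately Lipschitz or approximately isometric map.
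It makes no distinction of cases for vertices or for $\kappa$.
Beyond the basic definitions and facts recalled in Section \ref{sec:prelim}, it uses from the theory of pyramids only the standard description of the weak topology by measurements, which does not involve cones.

Several ingredients are borrowed.
The use of truncated distances from finitely many subsets of the base as the coordinates of $\Phi$ comes from \cite{EKM}, which follows \cite{comts}.
The functions in $\cG$ are finite versions of McShane's extension formula \cite{McS}.
Measurements have been used in related problems by Yokota, who approximates the angular profile of a measurement by finitely many branches to find limits of Poincar\'e balls \cite{YokP}, and treats products with a line in \cite[Appendix D]{YokF}.
Our contribution is the finite family $\cG$, common to all bases, and the resulting proof of Theorem \ref{thm:main}.

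Section \ref{sec:prelim} collects the standard material.
We prove Theorem \ref{thm:factor} in Section \ref{sec:factor} and Theorem \ref{thm:main} in Section \ref{sec:conv}.

\section{Preliminaries}\label{sec:prelim}

Our general reference for this section is \cite{MMG}.

\subsection{Prokhorov distance}
For a complete separable metric space $Z$, let $\Prob(Z)$ be the set of Borel probability measures on $Z$.
The {\it Prokhorov distance} $\prok(\nu,\nu')$ is the infimum of $\delta>0$ such that $\nu(A)\le\nu'(U_\delta(A))+\delta$ for all Borel sets $A$, where $U_\delta(A)$ is the open $\delta$-neighborhood of $A$.
It metrizes weak convergence, and $\Prob(Z)$ is compact when $Z$ is.
We write $\haus$ for the Hausdorff distance between subsets of $(\Prob(Z),\prok)$.
For measurable maps $f,g$ from a probability space $(\Omega,m)$ to $Z$, the definition gives
\begin{equation}\label{eq:prok}
m(\{d_Z(f,g)>\ep\})\le\ep\quad\Longrightarrow\quad\prok(f_\#m,g_\#m)\le\ep.
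\end{equation}
The operation $(\lambda,\nu)\mapsto\lambda\otimes\nu$ is weakly continuous \cite[Theorem 2.8]{Bil}, and so is the push-forward by a continuous map.

\subsection{Metric measure spaces and pyramids}
An {\it mm-space} is a complete separable metric space $X$ with a measure $m_X\in\Prob(X)$.
We identify two mm-spaces if there is a measure-preserving isometry between their supports, and write $\X$ for the set of classes.
It carries Gromov's box metric $\square$, and $(\X,\square)$ is separable \cite[Chapter 4]{MMG}.
The formula for $\square$ will not be needed.

We write $Y\prec X$ if some $1$-Lipschitz map $\supp m_X\to\supp m_Y$ pushes $m_X$ to $m_Y$.
A nonempty set $\cD\subset\X$ is {\it directed} if any two of its elements have an upper bound in $\cD$ for $\prec$.

\begin{dfn}[Pyramid and weak convergence]
A {\it pyramid} is a directed, $\square$-closed set $\cP\subset\X$ such that $Y\prec X\in\cP$ implies $Y\in\cP$.
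Pyramids $\cP_n$ {\it converge weakly} to $\cP$ if $\square(X,\cP_n)\to0$ for all $X\in\cP$ and $\liminf_n\square(X,\cP_n)>0$ for all $X\notin\cP$.
\end{dfn}

For every mm-space $Y$, the set $\cP Y:=\{Z\in\X\mid Z\prec Y\}$ is a pyramid.
For a directed set $\cD$, the $\square$-closure of $\bigcup_{Y\in\cD}\cP Y$ is also a pyramid (see \cite[Lemma 6.10]{MMG}), which is said to be {\it generated by} $\cD$.

\subsection{Measurement}

\begin{dfn}[Measurement]
For a pyramid $\cP$, $N\in\N$, and $R\ge0$, put
\[
\cM(\cP;N,R):=\{\nu\in\Prob(B^N_R)\mid (B^N_R,\nu)\in\cP\}.
\]
\end{dfn}

A $1$-Lipschitz map $\supp m_Y\to B^N_R$ has a $1$-Lipschitz extension to $Y$, by \cite{McS} and truncation in each coordinate. Hence
\begin{equation}\label{eq:meas}
\cM(\cP Y;N,R)=\{F_\#m_Y\mid F\colon Y\to B^N_R\text{ is $1$-Lipschitz}\}.
\end{equation}

\begin{prop}[{\cite[Lemma 3.6]{OS}, cf.~\cite[Section 6.4]{MMG}}]\label{prop:criterion}
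Pyramids $\cP_n$ converge weakly to a pyramid $\cP$ if and only if
\[
\lim_{n\to\infty}\haus(\cM(\cP_n;N,R),\cM(\cP;N,R))=0
\]
for all $N\in\N$ and $R\ge0$.
\end{prop}

\begin{cor}\label{cor:dense}
If a pyramid $\cQ$ is generated by a directed set $\cD$, then $\bigcup_{Y\in\cD}\cM(\cP Y;N,R)$ is a dense subset of $\cM(\cQ;N,R)$.
\end{cor}

\begin{proof}
Take a $\square$-dense sequence $\{Z_k\}$ in $\bigcup_{Y\in\cD}\cP Y$, and choose inductively $Y_1\prec Y_2\prec\cdots$ in $\cD$ with $Z_k\prec Y_k$.
The sets $\cP Y_k$ increase and their union has closure $\cQ$, so they converge weakly to $\cQ$.
Now apply Proposition \ref{prop:criterion}.
\end{proof}

\subsection{Cone metric}
From now on we fix $\kappa$ and write $I$, $K$, $K_\mu$ for $I_\kappa$, $K_\kappa$, $K_{\kappa,\mu}$.
It is classical that $K(X)$ is a metric space, complete and separable if $X$ is (see \cite[Chapter I.5]{BH}).
By \eqref{eq:cos}, the function $D$ is continuous, nondecreasing in $\theta$, and satisfies
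\begin{equation}\label{eq:D}
D(r,s,0)=|r-s|,\qquad D(r,s,\theta)=D(r,s,\min\{\theta,\pi\}).
\end{equation}
In particular, $q$ is continuous, and a $1$-Lipschitz map $\Phi\colon X\to Y$ induces a $1$-Lipschitz map $[r,x]\mapsto[r,\Phi(x)]$ of cones.
Thus $K_\mu$ preserves $\prec$, and the set $\{K_\mu(X)\mid X\in\cP\}$ generating $K_\mu(\cP)$ is directed.

For $s\in I$ and a nonempty set $A\subset X$, put $[s,A]:=\{[s,y]\mid y\in A\}$.
Continuity and monotonicity in $\theta$ give
\begin{equation}\label{eq:dist}
d_{K(X)}([r,x],[s,A])=D(r,s,d_X(x,A)).
\end{equation}

\section{Lipschitz maps on cones}\label{sec:factor}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
We first let $N=1$.
Choose finitely many points $(s_i,a_i)\in J\times[-R,\infty)$, $i=1,\dots,M$, such that every $(r,t)\in J\times[-R,R]$ satisfies
\begin{equation}\label{eq:net}
t+|r-s_i|<a_i<t+\ep-|r-s_i|
\end{equation}
for some $i$.
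This is possible by compactness, since \eqref{eq:net} is an open condition on $(r,t)$ and holds when $(s_i,a_i)=(r,t+\ep/2)$.
For $E\subset\{1,\dots,M\}$, define $G_E\colon K(B^M_\pi)\to[-R,R]$ by
\[
G_E([r,z]):=\min\Bigl\{R,\ \min_{i\in E}\bigl(a_i+D(r,s_i,|z_i|)\bigr)\Bigr\},
\]
where $\min\emptyset=\infty$.
By \eqref{eq:dist}, $D(r,s_i,|z_i|)$ is the distance from $[r,z]$ to the set $[s_i,\{w\in B^M_\pi\mid w_i=0\}]$.
Hence $G_E$ is well-defined and $1$-Lipschitz.
Let $\cG$ be the set of all $G_E$.

Given a $1$-Lipschitz function $F\colon K(X)\to[-R,R]$, put
\[
A_i:=\{x\in X\mid F([s_i,x])\le a_i\},\qquad E:=\{i\mid A_i\ne\emptyset\}.
\]
Define a $1$-Lipschitz map $\Phi\colon X\to B^M_\pi$ by $\Phi_i(x):=\min\{d_X(x,A_i),\pi\}$ for $i\in E$ and $\Phi_i:=0$ for $i\notin E$.
By \eqref{eq:D} and \eqref{eq:dist},
\begin{equation}\label{eq:pullback}
G_E([r,\Phi(x)])=\min\Bigl\{R,\ \min_{i\in E}\bigl(a_i+d_{K(X)}([r,x],[s_i,A_i])\bigr)\Bigr\}.
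\end{equation}

Let $r\in J$, $x\in X$, and $t:=F([r,x])$.
Since $F$ is $1$-Lipschitz, $F\le R$, and $F\le a_i$ on $[s_i,A_i]$, the right-hand side of \eqref{eq:pullback} is at least $t$.
For an upper bound, take $i$ as in \eqref{eq:net}.
Then $F([s_i,x])\le t+|r-s_i|<a_i$, so $x\in A_i$, and the right-hand side of \eqref{eq:pullback} is at most $a_i+|r-s_i|<t+\ep$.
This proves \eqref{eq:factor} for $N=1$.

For general $N$, replace $M$ by $MN$ and let $\cG$ consist of the finitely many $1$-Lipschitz maps
\[
[r,(z^1,\dots,z^N)]\longmapsto\bigl(G_{E_1}([r,z^1]),\dots,G_{E_N}([r,z^N])\bigr),\qquad z^j\in B^M_\pi.
\]
The case $N=1$ gives $E_j$ and $\Phi^j$ for the $j$-th coordinate of $F$, and $\Phi:=(\Phi^1,\dots,\Phi^N)$ satisfies \eqref{eq:factor}.
\end{proof}

\section{Convergence of cones}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\cP_\infty:=\cP$ and $\mu_\infty:=\mu$, and let $n$ range over $\N\cup\{\infty\}$.
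Fix $N\in\N$, $R\ge0$, and $\ep>0$.
Since $\mu_n\to\mu$ weakly, the set $\cC:=\{\mu_n\mid n\le\infty\}$ is compact, and there is a compact interval $J\subset I$ with $\mu_n(J)\ge1-\ep$ for all $n$.
Take $M$ and $\cG$ from Theorem \ref{thm:factor}.
For $G\in\cG$, define
\[
T_G\colon\cC\times\Prob(B^M_\pi)\to\Prob(B^N_R),\qquad T_G(\lambda,\nu):=(G\circ q)_\#(\lambda\otimes\nu).
\]
We compare the two sets
\begin{align*}
\cM_n&:=\cM(K_{\mu_n}(\cP_n);N,R),\\
\cA_n&:=\{T_G(\mu_n,\nu)\mid G\in\cG,\ \nu\in\cM(\cP_n;M,\pi)\}.
\end{align*}

\begin{clm}\label{clm:approx}
We have $\haus(\cM_n,\cA_n)\le\ep$ for every $n\le\infty$.
\end{clm}

\begin{proof}
By \eqref{eq:meas} and Corollary \ref{cor:dense}, the measures $(F\circ q)_\#(\mu_n\otimes m_X)$, where $X\in\cP_n$ and $F\colon K(X)\to B^N_R$ is $1$-Lipschitz, form a dense subset of $\cM_n$.
Taking $X=(B^M_\pi,\nu)$ and $F=G$ shows that $\cA_n\subset\cM_n$.

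Conversely, for any such $X$ and $F$, take $G$ and $\Phi$ as in \eqref{eq:factor}.
That inequality holds on $J\times X$, which has $(\mu_n\otimes m_X)$-measure at least $1-\ep$.
Thus \eqref{eq:prok} yields
\[
\prok\bigl((F\circ q)_\#(\mu_n\otimes m_X),\ T_G(\mu_n,\Phi_\#m_X)\bigr)\le\ep.
\]
Since $(B^M_\pi,\Phi_\#m_X)\prec X\in\cP_n$, the second measure belongs to $\cA_n$.
The claim follows by density.
\end{proof}

The finitely many maps $T_G$ are continuous on a compact metric space, hence uniformly continuous.
By the assumptions and Proposition \ref{prop:criterion},
\[
\prok(\mu_n,\mu)\to0\quad\text{and}\quad\haus(\cM(\cP_n;M,\pi),\cM(\cP;M,\pi))\to0.
\]
Therefore $\haus(\cA_n,\cA_\infty)\to0$, and Claim \ref{clm:approx} gives
\[
\limsup_{n\to\infty}\haus(\cM_n,\cM_\infty)\le2\ep.
\]
As $\ep$, $N$, and $R$ are arbitrary, Proposition \ref{prop:criterion} shows that $K_{\mu_n}(\cP_n)$ converges weakly to $K_\mu(\cP)$.
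\end{proof}

\end{document}
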